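\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\rem}{\medskip\noindent{\bf Remark}. }

\title{On the convergence radius of the Mayer series for stable potentials and for potentials with an attractive tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every stable and tempered pair potential, the Mayer series converges for $|\lambda|<[115\,e^{\beta B+1}C_+(\beta)]^{-1}$, where $B$ is the stability constant and $C_+(\beta)$ depends only on the repulsive part of the potential. Up to the constant, no better bound in terms of these two quantities exists. A second bound, with no large constant, contains those of Procacci--Yuhjtman and of Basuev. For Lennard-Jones type potentials with an attractive tail we determine the radius at low temperature up to a factor $1+o(1)$: it is the activity at which the pressure stops being exponentially small.
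\end{abstract}

\section{Introduction}

At small activity $\lambda$, the pressure of a classical gas is the sum of its Mayer series \cite{MM}. The radius $R$ of the disc in which this series converges uniformly in the volume has been estimated many times since the sixties. For a repulsive pair potential $V$, Groeneveld \cite{Gr} found $R\ge 1/(eC)$ with $C=\int|e^{-\beta V}-1|$. Penrose \cite{Pe63} and Ruelle \cite{Ru63} extended this to all stable and tempered potentials at the price of a factor $e^{-2\beta B}$, where $B$ is the stability constant.

Later progress came from tree graph identities. Brydges and Federbush \cite{BF} replaced $2B$ by $B$ for absolutely integrable potentials, and Basuev \cite{Ba} did so for a class containing the Lennard-Jones potential (see \cite{LPY,Pr}). Morais, Procacci and Scoppola \cite{MPS} extended the method of \cite{BF} to sums of a non-negative potential and an integrable stable one. Procacci and Yuhjtman \cite{PY} (see also \cite{Ue}) then removed every extra hypothesis. To our knowledge theirs is still the best bound valid for all stable and tempered potentials. There has also been progress in two directions which we do not pursue: geometric refinements for repulsive potentials \cite{FPS,FN}, and analyticity near the positive axis for repulsive or locally stable potentials \cite{MP,He,GJ}.

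In the bound of \cite{PY} the attraction is paid for twice. It enters through $B$, and again through an integral which, for a tail of infinite range, diverges as $\beta\to\infty$. The Lee--Yang theorem \cite{LY} suggests that the second payment is unnecessary, since for an attractive lattice gas the zeros lie on $|\lambda|=e^{-\beta B}$ whatever the range of the interaction. One would also like to know where $R$ really lies at low temperature, and whether it marks condensation, as Mayer expected. Jansen \cite{J} proved that $\beta^{-1}\log R\to-B$ for finite range potentials, under an assumption on the geometry of the ground states.

In this paper we show that the second payment can always be avoided. The resulting bound is optimal up to a constant and needs no hypothesis beyond stability and temperedness. For potentials with an attractive tail we then find $R$ itself, up to a factor which tends to one as $\beta\to\infty$, with no assumption on the ground states.

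The method is to form clusters with the attractive bonds first, as in the work of Hill \cite{Hi} and of Fortuin and Kasteleyn \cite{FK}, and then to expand in the repulsion between clusters. Expansions in stages go back to G\"opfert and Mack \cite{GM}. The main new observation is that, when the attraction is large compared with the repulsion, no small cluster can come close to saturating the stability bound. Otherwise a random packing of its copies would violate stability. This surplus of energy pays for the attractive edges of the trees.

\section{Notations and Results}

We write $[n]=\{1,\dots,n\}$. The symbol $|S|$ denotes the cardinality of a finite set or the Lebesgue measure of a subset of $\Rd$.

\subsection{Continuous particle systems in the grand canonical ensemble}

A pair potential is an even Borel function $V:\Rd\to(-\infty,+\infty]$ which is not almost everywhere zero. Its repulsive and attractive parts are $V_\pm=\max(\pm V,0)$. The energy of $n$ particles is $U(x_1,\dots,x_n)=\sum_{i<j}V(x_i-x_j)$, which is zero for $n=1$.

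\begin{defi}
$V$ is stable if its stability constant
$$B=\sup_{n\ge1}\ \sup_{x_1,\dots,x_n}\Big\{-\frac1nU(x_1,\dots,x_n)\Big\}$$
is finite. It is tempered if it is absolutely integrable outside some ball, and admissible if it is stable and tempered.
\end{defi}

If $V$ is admissible, then $V_-\le 2B$, $V_-$ is integrable, and
\begin{equation}
C_+(\beta)=\int_{\Rd}\big(1-e^{-\beta V_+(x)}\big)\,dx<\infty .
\end{equation}
For a cube $\Lambda$, the partition function is the entire function
$$\Xi_\Lambda(\lambda)=1+\sum_{n\ge1}\frac{\lambda^n}{n!}\int_{\Lambda^n}e^{-\beta U(x)}\,dx .$$
We put $p_\Lambda=|\Lambda|^{-1}\log\Xi_\Lambda$, so that the pressure is given by $\beta P(\beta,\lambda)=\lim_{|\Lambda|\to\infty}p_\Lambda(\lambda)$. The Mayer series is $p_\Lambda(\lambda)=\sum_{n\ge1}C_n(\beta,\Lambda)\lambda^n$, where
\begin{equation}\label{urse}
C_n(\beta,\Lambda)=\frac1{|\Lambda|\,n!}\int_{\Lambda^n}\sum_{g\in G_{[n]}}\prod_{\{i,j\}\in g}\big(e^{-\beta V(x_i-x_j)}-1\big)\,dx
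\end{equation}
and $G_A$ is the set of connected graphs with vertex set $A$. We identify a graph with its set of edges.

Let $R(\beta)$ be the infimum over all cubes of the convergence radius of this series. It is the radius of the largest disc about the origin in which no $\Xi_\Lambda$ vanishes. In that disc ${\rm Re}\,p_\Lambda(\lambda)\le p_\Lambda(|\lambda|)$, so Carath\'eodory's inequality and stability give
\begin{equation}\label{cara}
|C_n(\beta,\Lambda)|\,r^n\le 2p_\Lambda(r)\le 2re^{\beta B},\qquad 0<r<R(\beta).
\end{equation}
Hence for $|\lambda|<R(\beta)$ the series converges absolutely and uniformly in $\Lambda$, and the pressure is analytic on $(0,R(\beta))$.

The main theorem of \cite{MPS} and its improvement in \cite{PY} give the following bounds.

\begin{teo}[Morais--Procacci--Scoppola]\label{mps}
Let $V=\Phi_1+\Phi_2$, where $\Phi_1\ge0$ is tempered and $\Phi_2$ is absolutely integrable and stable with constant $\tilde B$. Then
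$$R(\beta)\ge\frac1{e^{\beta\tilde B+1}\tilde C(\beta)},\qquad \tilde C(\beta)=\int\big(1-e^{-\beta\Phi_1}+\beta|\Phi_2|\big).$$
\end{teo}

\begin{teo}[Procacci--Yuhjtman]\label{py}
Let $V$ be admissible. Then
$$R(\beta)\ge\frac1{e^{\beta B+1}\hat C(\beta)},\qquad \hat C(\beta)=C_+(\beta)+\int\big(1-e^{-\beta V_-}\big).$$
\end{teo}

Theorem \ref{py} contains Theorem \ref{mps}, because $B\le\tilde B$ and $\hat C\le\tilde C$. For radial potentials with a strong enough core, of radius $r_0$, a bound of Basuev can be better (see \cite[Theorem 5]{LPY}). It uses the constant $\bar B=\sup_{n\ge2}\sup_x\{-U(x)/(n-1)\}\ge B$. With $\varphi(y)=(1-e^{-y})/y$ and $V_0>0$ the value of $V$ at distance $r_0$, it states that $R(\beta)\ge1/(eC_{\rm Ba})$, where
\begin{equation}\label{bas}
C_{\rm Ba}=\int_{|x|\le r_0}\beta V\,\varphi\big(\beta(V-V_0-\bar B)\big)+\frac{e^{\beta\bar B}-1}{\bar B}\int_{|x|>r_0}|V| .
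\end{equation}

Our low temperature result concerns the following class.

\begin{defi}\label{tail}
A radial potential $V$, bounded from below, is of Lennard-Jones type with an attractive tail if there are $0<r_1\le a$, $\alpha\in(0,1]$ and $K_0>0$ such that:
\begin{itemize}
\item[(i)] $V(x)\ge\xi(|x|)$ for $|x|\le r_1$, where $\xi$ is non-increasing, takes values in $(0,+\infty]$, and satisfies $\int_{|x|\le r_1}\xi(|x|)\,dx=+\infty$;
\item[(ii)] $-K_0|x|^{-d-2\alpha}\le V(x)\le0$ for $|x|>a$;
\item[(iii)] $V<0$ on a subset of $\{|x|>a\}$ of positive measure.
\end{itemize}
\end{defi}

Hard cores are allowed. We will use the Dobrushin--Fisher--Ruelle criterion \cite[Proposition 3.2.8]{Ru}: a potential is stable if it is bounded from below, satisfies (i), and is at least $-K|x|^{-d-\varepsilon}$ at large distances for some $K,\varepsilon>0$. In particular the potentials of Definition \ref{tail} are admissible.

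\subsection{Results}

Our main result is that the attraction needs to enter only through the stability constant.

\begin{teo}\label{main}
Let $V$ be admissible, with stability constant $B$. For all $\beta>0$, $n\ge2$ and $\Lambda$,
\begin{equation}\label{mainc}
|C_n(\beta,\Lambda)|\le e^{\beta Bn}\,\frac{n^{n-2}}{n!}\,\big[115\,C_+(\beta)\big]^{n-1}.
\end{equation}
Therefore
\begin{equation}\label{mainr}
R(\beta)\ge\frac1{115\,e^{\beta B+1}\,C_+(\beta)} .
\end{equation}
\end{teo}

\begin{pro}\label{opt}
For each $d$ there is a constant $K_d$ with the following property. For all $s,c>0$ there are $\beta>0$ and an admissible radial potential such that $\beta B=s$, $C_+(\beta)=c$ and $R(\beta)\le K_d/(e^{s}c)$.
\end{pro}

\rem By Proposition \ref{opt}, (\ref{mainr}) is, up to a constant factor, the best bound in terms of $\beta B$ and $C_+(\beta)$, over the whole range of both. Its ratio to the bound of Theorem \ref{py} is $\hat C/(115\,C_+)$. This tends to infinity with $\beta$ whenever $\{V>0\}$ has finite measure and $\{V<0\}$ does not. The constant $115$ is not optimal. We do not know whether it can be replaced by $1$, which would be the exact extension of Groeneveld's bound.

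\medskip
For a given potential, the next bound is usually the better one to evaluate.

\begin{teo}\label{expl}
Let $V$ be admissible and let $b,\nu\ge0$ satisfy
\begin{equation}\label{bnu}
U(x_1,\dots,x_n)\ge-bn+\nu\qquad\text{for all $n\ge1$ and all $x_1,\dots,x_n$.}
\end{equation}
Put
$$C^{(\nu)}(\beta)=e^{-\beta\nu}C_+(\beta)+\int\beta V_-\,\varphi\big(\beta\max(V_-,\nu)\big).$$
Then
$$|C_n(\beta,\Lambda)|\le e^{\beta(bn-\nu)}\,\frac{n^{n-2}}{n!}\,\big[C^{(\nu)}(\beta)\big]^{n-1},\qquad R(\beta)\ge\frac1{e^{\beta b+1}C^{(\nu)}(\beta)} .$$
\end{teo}

\begin{pro}\label{refl}
Let $V$ be admissible and radial, with $V(x)\le0$ for $|x|\ge r>0$. Then (\ref{bnu}) holds with $b=B$ and $\nu=d\,|V(x_0)|$, where $|x_0|=r$.
\end{pro}

\rem The choice $(b,\nu)=(B,0)$ gives Theorem \ref{py}, and any $\nu>0$ allowed with $b=B$ improves it strictly at every temperature. The largest such $\nu$ was considered in \cite{JKM,J}, and shown in \cite{JKM} to be positive for attractive tails. The choice $b=\nu=\bar B$ gives
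$$R(\beta)\ge e^{-1}\Big[C_+(\beta)+\frac{e^{\beta\bar B}-1}{\bar B}\int V_-\Big]^{-1}.$$
Since $\varphi$ is decreasing, the bracket is at most $C_{\rm Ba}$. So Basuev's bound is improved as well, and without any condition on the core.

For the Lennard-Jones potential $|x|^{-12}-2|x|^{-6}$ in $d=3$, Proposition \ref{refl} with $r=1$ allows $\nu=3$. Here $C_+(\beta)\le4\pi/(3\sqrt2)<2.962$ and $\frac13\int V_-=16\sqrt2\pi/27<2.962$. Hence $C^{(3)}(\beta)<2.962$, and
$$R(\beta)\ge e^{-\beta B}/8.06\qquad\text{for all }\beta>0 .$$
Theorem \ref{py} gives only order $\beta^{-1/2}e^{-\beta B}$ for large $\beta$. The bound (\ref{bas}) gives order $e^{-\beta\bar B}$, and we know of no proof that $\bar B=B$ for this potential.

\medskip
Bounds in terms of $B$ ignore the entropy of the condensed phase, so they cannot be expected to be exact for an individual potential. Our last theorem locates the radius through the pressure at positive activity.

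\begin{teo}\label{low}
Let $V$ be as in Definition \ref{tail}. There are positive constants $\beta_0,c,\gamma,K$ such that, for every $\beta\ge\beta_0$ and every $\lambda>0$ with $p:=\beta P(\beta,\lambda)\le1$,
\begin{equation}\label{two}
-K\beta\,p^{\gamma}-e^{-c\beta}\ \le\ \log\frac{R(\beta)}{\lambda}\ \le\ \frac{e^{-c\beta}}{p}.
\end{equation}
In particular, if $\lambda_*(\beta)$ solves $\beta P(\beta,\lambda_*)=e^{-\sqrt\beta}$, then $R(\beta)/\lambda_*(\beta)\to1$ as $\beta\to\infty$.
\end{teo}

The function $e^{-\sqrt\beta}$ can be replaced by any other which decays faster than every power and slower than every exponential. The pressure is analytic on $(0,R(\beta))$, so the first inequality in (\ref{two}) also gives an asymptotic form of Mayer's expectation.

\begin{cor}\label{mayer}
Let $V$ be as in Definition \ref{tail}. Suppose that for large $\beta$ the pressure is singular at an activity $\lambda_s(\beta)>0$, and that $P(\beta,\lambda_s(\beta))$ decays faster than every power of $1/\beta$. Then $R(\beta)/\lambda_s(\beta)\to1$.
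\end{cor}

\rem We do not prove that such a transition exists, and Theorem \ref{low} does not need one. Our upper bounds concern the radius which is uniform in the volume. The infinite volume series has radius at least $R(\beta)$, and we do not settle Jansen's conjecture on it \cite[Conjecture 3.4]{J}.

\medskip
Section 3 contains two algebraic tree graph inequalities. In Section 4 we prove Theorems \ref{main}, \ref{expl} and \ref{low}. The two propositions are proved in the appendix.

\section{Algebraic tree graph inequalities}

\subsection{Pair potentials in $[n]$}

Fix numbers $V_e\in(-\infty,+\infty]$, indexed by the pairs $e=\{i,j\}\subset[n]$, and put $v_e=\max(V_e,0)$ and $u_e=\max(-V_e,0)$. For a non-empty $A\subset[n]$, let $U(A)$ and $v(A)$ be the sums of $V_e$ and of $v_e$ over the pairs in $A$. Let $v(A,A')$ be the sum of $v_e$ over the pairs joining two disjoint sets $A$ and $A'$.

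We write $\Pi(A)$ for the set of partitions of $A$ and $T_A$ for the set of trees on $A$. Thus $T_\pi$ is the set of trees whose vertices are the blocks of a partition $\pi$. For $\pi\in\Pi(A)$, let $u(\pi)$ be the sum of $u_e$ over the pairs joining different blocks. Since $v\ge0$,
\begin{equation}\label{split}
U(A)+u(\pi)\ge\sum_{A'\in\pi}U(A').
\end{equation}
Define the Ursell function and the cluster weight by
$$\phi(A)=\sum_{g\in G_A}\prod_{e\in g}(e^{-V_e}-1),\qquad w(A)=e^{-v(A)}\sum_{g\in G_A}\prod_{e\in g}(e^{u_e}-1).$$
Then $w(A)=e^{-U(A)}q(A)$, where $q(A)$ is the probability that a random graph on $A$ is connected, each edge $e$ being present independently with probability $1-e^{-u_e}$.

\subsection{The expansion in attractive clusters}

\begin{lem}\label{clu}
We have
\begin{align}
e^{-U([n])}&\le\sum_{\pi\in\Pi([n])}\prod_{A\in\pi}w(A),\label{clu1}\\
|\phi([n])|&\le\sum_{\pi\in\Pi([n])}\prod_{A\in\pi}w(A)\sum_{\tau\in T_\pi}\ \prod_{\{A,A'\}\in\tau}\ \sum_{i\in A,\,j\in A'}(1-e^{-v_{ij}}).\label{clu2}
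\end{align}
\end{lem}

\pf For $X\subset[n]$, expand $\prod_{e\subset X}[1+(e^{u_e}-1)]$ as a sum over graphs and sort the graphs by their components. This gives
$$e^{-U(X)}=\sum_{\pi\in\Pi(X)}\prod_{A\in\pi}w(A)\prod_{\{A,A'\}\subset\pi}e^{-v(A,A')},$$
and (\ref{clu1}) follows. Expanding the last product in the same way, we get $e^{-U(X)}=\sum_{\sigma\in\Pi(X)}\prod_{Y\in\sigma}\tilde\phi(Y)$, with
$$\tilde\phi(Y)=\sum_{\pi\in\Pi(Y)}\prod_{A\in\pi}w(A)\sum_{g\in G_\pi}\prod_{\{A,A'\}\in g}(e^{-v(A,A')}-1).$$
The function $\phi$ satisfies the same relations, and they determine it by induction on $|X|$. So $\phi=\tilde\phi$.

Penrose's inequality \cite{Pe67} states that $|\sum_g\prod_{e\in g}(e^{-v_e}-1)|\le\sum_\tau\prod_{e\in\tau}(1-e^{-v_e})$ for interactions in $[0,+\infty]$, where $g$ runs over connected graphs and $\tau$ over trees. Apply it to the sum over $G_\pi$, and use the subadditivity of $y\mapsto1-e^{-y}$. $\Box$

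\begin{cor}\label{col}
Suppose that $F_e\ge0$ and that $w(A)\le e^{b|A|-\nu}\sum_{\tau\in T_A}\prod_{e\in\tau}F_e$ for all non-empty $A\subset[n]$. Then
$$|\phi([n])|\le e^{bn-\nu}\sum_{\tau\in T_{[n]}}\prod_{e\in\tau}\big[F_e+e^{-\nu}(1-e^{-v_e})\big].$$
\end{cor}

\pf Insert the hypothesis in (\ref{clu2}). Choosing $\pi$, a tree in each block, and $|\pi|-1$ pairs which join the blocks into a tree is the same as choosing a tree on $[n]$ and a subset of its edges. $\Box$

\medskip
Given $\tau\in T_A$ and times $(t_e)\in[0,1]^\tau$, let $\pi_s$ be the partition of $A$ into the components of the forest $\{e\in\tau:t_e\le s\}$. The next identity is the attractive case of the formulas of \cite{Ba,BK,AR}. We include its short proof.

\begin{lem}\label{kru}
We have
\begin{equation}\label{id}
w(A)=\sum_{\tau\in T_A}\int_{[0,1]^\tau}\exp\Big(-\int_0^1\big[U(A)+u(\pi_s)\big]\,ds\Big)\prod_{e\in\tau}u_e\,dt_e .
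\end{equation}
\end{lem}

\pf Give the pairs in $A$ independent exponential times $\theta_e$ of rates $u_e$. Then $q(A)$ is the probability that the graph $\{e:\theta_e\le1\}$ is connected. In that case the graph has, almost surely, a unique minimum spanning tree for the weights $\theta_e$.

Suppose $\theta_e=t_e\le1$ on a tree $\tau$, and let $t_{ij}$ be the largest $t_e$ on the path in $\tau$ from $i$ to $j$. Up to ties, $\tau$ is the minimum spanning tree if and only if $\theta_{ij}>t_{ij}$ for every pair outside $\tau$. The density of this event in the variables $t_e$ is $\exp(-\sum_{i<j}u_{ij}t_{ij})\prod_{e\in\tau}u_e$. Finally $\sum_{i<j}u_{ij}t_{ij}=\int_0^1u(\pi_s)\,ds$, because $i$ and $j$ lie in different blocks of $\pi_s$ exactly when $s<t_{ij}$. $\Box$

\subsection{New tree graph inequalities}

The first inequality combines the treatment of strong edges in \cite{PY} with the gain on weak edges found by Basuev \cite{Ba}.

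\begin{teo}\label{tgi1}
Let $\nu\ge0$ and suppose that $U(A)\ge-b|A|+\nu$ for all non-empty $A\subset[n]$. Then
$$|\phi([n])|\le e^{bn-\nu}\sum_{\tau\in T_{[n]}}\prod_{e\in\tau}\Big[e^{-\nu}(1-e^{-v_e})+u_e\,\varphi\big(\max(u_e,\nu)\big)\Big].$$
\end{teo}

\pf Fix $A$, $\tau$, $(t_e)$ and $s$. Let $\pi'$ be the partition into components obtained by deleting from $\tau$ only the edges with $t_e>s$ and $u_e\le\nu$. It is coarser than $\pi_s$, and
$$u(\pi_s)\ge u(\pi')+\sum_{e\in\tau:\ t_e>s,\ u_e>\nu}u_e,\qquad |\pi'|=1+\big|\{e\in\tau:t_e>s,\ u_e\le\nu\}\big| .$$
Applying (\ref{split}) to $\pi'$, we obtain
$$U(A)+u(\pi_s)\ge-b|A|+\nu+\sum_{e\in\tau:\ t_e>s}\max(u_e,\nu).$$
The integral in $s$ of the last sum is $\sum_{e\in\tau}t_e\max(u_e,\nu)$. So (\ref{id}) gives the hypothesis of Corollary \ref{col} with $F_e=u_e\varphi(\max(u_e,\nu))$. $\Box$

\medskip
The second inequality needs a surplus of energy only for small sets.

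\begin{teo}\label{tgi2}
Let $\delta_1\ge\delta_2\ge\dots\ge0$ and suppose that $U(A)\ge-b|A|+\delta_{|A|}$ for all non-empty $A\subset[n]$. Put
\begin{equation}\label{F}
\omega(t)=\sup_{k\ge1}k^{-3}e^{-t\delta_k/2},\qquad F(u)=8\int_0^1u\,e^{-tu/2}\,\omega(t)\,dt .
\end{equation}
Then
$$|\phi([n])|\le e^{bn}\sum_{\tau\in T_{[n]}}\prod_{e\in\tau}\big[1-e^{-v_e}+F(u_e)\big].$$
\end{teo}

\pf Fix $A$, $\tau$ and distinct times $t_e$. As $s$ passes $t_e$, two blocks of $\pi_s$ merge. Call their sizes $k_e\le l_e$. We follow two quantities along this process.

First, at the merger $e$ the sum $\sum_{A'\in\pi_s}\delta_{|A'|}$ drops by $\delta_{k_e}+\delta_{l_e}-\delta_{k_e+l_e}\ge\delta_{k_e}$, and its final value is non-negative. Together with (\ref{split}), this gives
\begin{equation}\label{h1}
U(A)+b|A|+u(\pi_s)\ge\sum_{A'\in\pi_s}\delta_{|A'|}\ge\sum_{e\in\tau:\ t_e>s}\delta_{k_e}.
\end{equation}
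Second, the product $\prod_{A'\in\pi_s}|A'|$ starts at $1$ and ends at $|A|$. At the merger $e$ it is multiplied by $(k_e+l_e)/(k_el_e)\le2/k_e$. Hence
\begin{equation}\label{h2}
1\le\prod_{e\in\tau}\frac2{k_e}.
\end{equation}
Since $U(A)+b|A|\ge0$, the left side of (\ref{h1}) is also at least $\sum_{e\in\tau:\,t_e>s}u_e$. Average this bound with (\ref{h1}), integrate in $s$, and then use the cube of (\ref{h2}). The exponential in (\ref{id}) is at most
$$e^{b|A|}\prod_{e\in\tau}e^{-t_e(u_e+\delta_{k_e})/2}\ \le\ e^{b|A|}\prod_{e\in\tau}8\,e^{-t_eu_e/2}\,\omega(t_e).$$
The right side factorizes in the variables $t_e$. So Corollary \ref{col} applies with $\nu=0$ and $F_e=F(u_e)$. $\Box$

\section{Proof of Theorems \ref{main}, \ref{expl} and \ref{low}}

We apply Section 3 to $V_{ij}=\beta V(x_i-x_j)$. For an even function $f\ge0$, integration over one leaf at a time and Cayley's formula give
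\begin{equation}\label{leaf}
\frac1{|\Lambda|}\sum_{\tau\in T_{[n]}}\int_{\Lambda^n}\prod_{\{i,j\}\in\tau}f(x_i-x_j)\,dx\le n^{n-2}\Big(\int f\Big)^{n-1}.
\end{equation}
The bounds on $R(\beta)$ in Theorems \ref{main} and \ref{expl} follow from those on $C_n$, because $n^{n-2}\le e^n\,n!$.

\subsection{Proof of Theorem \ref{main}}

Put $u=\beta V_-$, $v=\beta V_+$ and
$$C'=\int\min(v,1)\le\frac e{e-1}\,C_+(\beta),\qquad \delta_k=\beta\min_{1\le m\le k}\ \inf_{x_1,\dots,x_m}\big[U(x_1,\dots,x_m)+Bm\big].$$
The sequence $\delta_k$ is finite, non-negative and non-increasing. The next lemma is the only point of the proof where we use stability on configurations other than the one being estimated. The random packing in it is Mat\'ern's second hard-core process \cite{Mat}.

\begin{lem}\label{pack}
For all $k\ge1$ and $0<t\le1$,
$$\int_{\Rd}\big(1-e^{-tu(x)/2}\big)\,dx\le C'\,(k^2+t\delta_k).$$
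\end{lem}

\pf Fix $x_1,\dots,x_m$ of finite energy, with $m\le k$, and let $D=\beta[U(x_1,\dots,x_m)+Bm]\ge0$. The repulsion and the attraction between this configuration and its translate by $y$ are the even functions
$$W_+(y)=\sum_{i,j=1}^mv(x_i-x_j+y),\qquad W_-(y)=\sum_{i,j=1}^mu(x_i-x_j+y).$$
Stability, applied to the union of $N$ translates, says that
\begin{equation}\label{mol}
\sum_{l<l'}W_-(y_l-y_{l'})\le ND+\sum_{l<l'}W_+(y_l-y_{l'}).
\end{equation}
Let $H=\{W_+>1\}\cup\{|y|<\varepsilon\}$ and $h=|H|>0$. Since $\min(\cdot,1)$ is subadditive,
\begin{equation}\label{H}
h+\int_{H^c}W_+\le m^2C'+\big|\{|y|<\varepsilon\}\big| .
\end{equation}

Take a Poisson process of unit intensity on $\Rd\times(0,\infty)$. Keep a point $(y,s)$ if there is no point of the process in $(y+H)\times(0,s)$. The positions of the kept points have intensity $\int_0^\infty e^{-hs}ds=1/h$. Almost surely, no two of them have their difference in $H$.

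If $y-y'\notin H$ and $s<s'$, the points $(y,s)$ and $(y',s')$ are both kept when a region of measure $sh'+(s'-s)h$ is empty, where $h'=|(y+H)\cup(y'+H)|\in[h,2h]$. Integrating over the times, in both orders, shows that the pair intensity is $2/(hh')$. This lies between $h^{-2}$ and $2h^{-2}$.

Apply (\ref{mol}) to the kept positions in a cube $\Lambda$ and take expectations. After dividing by $|\Lambda|$ and letting $\Lambda$ grow, we obtain $\frac1{2h^2}\int_{H^c}W_-\le\frac Dh+\frac1{h^2}\int_{H^c}W_+$, that is,
\begin{equation}\label{mat}
\int_{H^c}W_-\le2Dh+2\int_{H^c}W_+ .
\end{equation}

Now let $M=2/t\ge2$ and $\tilde u=M(1-e^{-u/M})\le\min(u,M)$. Each of the $m^2$ terms of $W_-$ has integral at least $\int\tilde u-Mh$ over $H^c$. So (\ref{mat}) gives
$$\int\tilde u\le\Big(M+\frac{2D}{m^2}\Big)h+\frac2{m^2}\int_{H^c}W_+\le\Big(M+\frac{2D}{m^2}\Big)\Big(h+\int_{H^c}W_+\Big).$$
Use (\ref{H}), let $\varepsilon\to0$ and divide by $M$. This yields $\int(1-e^{-tu/2})\le C'(m^2+tD)$, and it remains to take the infimum over the configurations. $\Box$

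\medskip
In particular $C'>0$, for otherwise $V$ would vanish almost everywhere. Put
$$\sigma(t)=\frac1{C'}\int\big(1-e^{-tu(x)/2}\big)\,dx .$$
This function is continuously differentiable and non-decreasing, with $\sigma(0)=0$. By Lemma \ref{pack}, $t\delta_k\ge(\sigma(t)-k^2)_+$. Hence the function $\omega$ of (\ref{F}) satisfies $\omega(t)\le\Omega(\sigma(t))$, where
$$\Omega(y)=\sup_{k\ge1}k^{-3}e^{-(y-k^2)_+/2}.$$
For $(j-1)^2<y\le j^2$ we have $\Omega(y)\le j^{-3}+\sum_{k<j}k^{-3}e^{-(y-k^2)/2}$. Therefore
$$\int_0^\infty\Omega(y)\,dy\le\sum_{j\ge1}\frac{2j-1}{j^3}+\sum_{k\ge1}\frac2{k^3}=2\zeta(2)+\zeta(3)<\frac92 .$$
It follows that
$$\int F(u(x))\,dx=16\,C'\int_0^1\omega(t)\,\sigma'(t)\,dt\le72\,C'\le114\,C_+(\beta).$$
Theorem \ref{tgi2} with $b=\beta B$, together with (\ref{urse}) and (\ref{leaf}), now gives (\ref{mainc}). $\Box$

\subsection{Proof of Theorem \ref{expl}}

Apply Theorem \ref{tgi1} with $\beta b$ and $\beta\nu$ in place of $b$ and $\nu$. The weight of an edge is then an even function of $x_i-x_j$ whose integral is $C^{(\nu)}(\beta)$. The claim follows from (\ref{urse}) and (\ref{leaf}). $\Box$

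\subsection{Proof of Theorem \ref{low}}

Throughout, $\beta$ is large and $K$ denotes constants which depend only on $V$ and $d$. For $x=(x_1,\dots,x_n)$, let $w(x)=e^{-\beta U(x)}q(x)$ be the cluster weight $w([n])$ of Section 3. Define
\begin{equation}\label{wn}
w_1=1,\qquad w_n=\frac1{n!}\int w(0,x_2,\dots,x_n)\,dx_2\cdots dx_n .
\end{equation}
We will show that $R(\beta)$ is exponentially close to the convergence radius $\lambda_c$ of $\sum w_n\lambda^n$, and then compare $\lambda_c$ with the pressure. The following estimate is used twice.

\begin{lem}\label{count}
For $z_k\ge0$ and $\mu,\lambda>0$,
$$\frac1{n!}\sum_{\pi\in\Pi([n])}\prod_{A\in\pi}|A|!\,z_{|A|}\sum_{\tau\in T_\pi}\prod_{\{A,A'\}\in\tau}\mu|A||A'|\ \le\ \frac1{\mu\lambda^{n}}\exp\Big(n\mu\sum_{k\ge1}kz_k\lambda^k\Big).$$
\end{lem}

\pf If $\pi$ has $m$ blocks, the weighted Cayley formula shows that the sum over $\tau$ equals $\mu^{m-1}n^{m-2}\prod_{A\in\pi}|A|$. So $\lambda^n$ times the left side is
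$$\sum_{m\ge1}\frac{\mu^{m-1}n^{m-2}}{m!}\sum_{k_1+\dots+k_m=n}\ \prod_{i=1}^mk_iz_{k_i}\lambda^{k_i}.$$
Drop the constraint on the $k_i$ and sum over $m$. $\Box$

\medskip\noindent
{\it 1. Gluing clusters.} Write $y^{(1)}$ for the first coordinate of $y$. By radial symmetry and condition (iii) of Definition \ref{tail}, there is $c_0>0$ such that, for large $\beta$,
$$\kappa:=\int_{y^{(1)}>a}\big(e^{\beta V_-(y)}-1\big)\,dy\ge e^{c_0\beta}.$$
We claim that $w_{n+m}\ge\kappa\,w_nw_m$. This is the concatenation argument used for lattice animals \cite{Kl}.

Order the particles by their first coordinates. By symmetry and translation invariance, $w_n$ is the integral of $w$ over the increments $y_i=x_{i+1}-x_i$, each ranging over $\{y^{(1)}>0\}$. In the integral for $w_{n+m}$, restrict to $y_n^{(1)}>a$. There is then no repulsion between the first $n$ particles and the last $m$. Keep only the graphs which consist of a connected graph on each group and the edge $\{n,n+1\}$. The integral factorizes, and the claim follows.

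Since $q(x)\le\sum_{\tau}\prod_{\{i,j\}\in\tau}\beta V_-(x_i-x_j)$, we have
\begin{equation}\label{crude}
\frac1{n!}\int q(0,x_2,\dots,x_n)\,dx_2\cdots dx_n\le\frac{n^{n-2}}{n!}\Big(\beta\int V_-\Big)^{n-1}.
\end{equation}
By stability, $w_n$ therefore grows at most exponentially. Fekete's lemma, applied to $\kappa w_n$, shows that $\lambda_c=\lim_nw_n^{-1/n}$ exists and that
\begin{equation}\label{fek}
w_n\le\kappa^{-1}\lambda_c^{-n},\qquad 0<\lambda_c\le\kappa^{-1}\le1 .
\end{equation}

\medskip\noindent
{\it 2. Below $\lambda_c$.} Let $\varepsilon>0$ and $\lambda=\lambda_ce^{-\varepsilon}$. Integrating (\ref{clu1}) gives $\Xi_\Lambda(\lambda)\le\exp(|\Lambda|\sum_nw_n\lambda^n)$. So, by (\ref{fek}),
\begin{equation}\label{dil}
p_\Lambda(\lambda_ce^{-\varepsilon})\le\frac1{\kappa\varepsilon}.
\end{equation}
Next integrate (\ref{clu2}), removing one leaf block of $\tau$ at a time. This bounds $|C_n(\beta,\Lambda)|$ by the left side of Lemma \ref{count} with $z_k=w_k$ and $\mu=C_+(\beta)$. By (\ref{fek}), $\sum_kkw_k\lambda^k\le1/(\kappa\varepsilon^2)$. Hence $\log(R/\lambda_c)\ge-\varepsilon-C_+/(\kappa\varepsilon^2)$. We take $\varepsilon=\kappa^{-1/3}$ and use $C_+\le|\{|x|\le a\}|$ to get
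\begin{equation}\label{lower}
\log\big(R(\beta)/\lambda_c\big)\ge-Ke^{-c_0\beta/3}.
\end{equation}

\medskip\noindent
{\it 3. A small pressure forces $\lambda_c$ to be large.} We prove that, with $\gamma=\alpha/(d+2)$,
\begin{equation}\label{key}
\log(\lambda_c/\lambda)\ge-K\beta p^\gamma\qquad\text{whenever }p=\beta P(\beta,\lambda)\le1 .
\end{equation}

Let $Q=[0,L)^d$. Translates of $Q$ placed on a lattice of spacing $L+a$ do not repel each other. Filling a large cube with them gives
\begin{equation}\label{sup}
\log\Xi_Q(\lambda)\le(L+a)^d\liminf_{|\Lambda|\to\infty}p_\Lambda(\lambda).
\end{equation}
This shows that the limit defining $P$ exists, is positive, and is unbounded in $\lambda$. It is convex in $\log\lambda$ and tends to zero with $\lambda$, so the activity $\lambda_*$ of the theorem is well defined.

Choose $L=p^{-1/(d+2)}\ge1$ and write $\Xi_Q(\lambda)=1+\sum_{k\ge1}z_k\lambda^k$. By (\ref{sup}), $\log\Xi_Q(\lambda)\le(1+a)^dL^{-2}$, and so
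\begin{equation}\label{box}
\sum_{k\ge1}z_k\lambda^k\le KL^{-2}.
\end{equation}

Let $w_n'$ be the part of the integral (\ref{wn}) where $U\le0$. The remaining part is bounded by (\ref{crude}), and $e\beta\int V_-<\kappa\le1/\lambda_c$ for large $\beta$. Thus $\limsup_n(w_n')^{1/n}=1/\lambda_c$.

We cut the clusters with a sliding grid, as in \cite{CLY}. Let $U_L(x)$ be the energy obtained by omitting all pairs which lie in different cells $Q+Lj$, $j\in\mathbb Z^d$. The potential $V(x)-|x|^\alpha V_-(x)$ is stable, by the criterion quoted after Definition \ref{tail}. Hence
$$U(x)\le0\quad\Longrightarrow\quad\sum_{i<j}|x_i-x_j|^\alpha\,V_-(x_i-x_j)\le Kn .$$
Shift all particles by a vector $y$ uniformly distributed in $Q$. Particles $i$ and $j$ then fall in different cells with probability at most $\min(1,d|x_i-x_j|/L)\le d(|x_i-x_j|/L)^\alpha$. So if $U(x)\le0$, the mean of $U_L(x+y)$ is at most $U(x)+KL^{-\alpha}n$. Jensen's inequality and the translation invariance of $q$ give
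\begin{equation}\label{jen}
w_n'\le e^{K\beta L^{-\alpha}n}\,\frac1{L^d\,n!}\int_{x_1\in Q}e^{-\beta U_L(x)}\,q(x)\,dx_1\cdots dx_n .
\end{equation}

Let $\pi$ be the partition of $[n]$ according to the cells, and let $j_A$ be the index of the cell of the block $A$. A connected graph on $[n]$ joins these blocks along some tree, and edges between different pairs of blocks are independent. Therefore
$$q(x)\le\sum_{\tau\in T_\pi}\prod_{\{A,A'\}\in\tau}|A||A'|\,J(j_A-j_{A'}),\qquad J(j)=\beta\sup_{y\in Q+Lj,\ y'\in Q}V_-(y-y').$$
Since $V_-$ is bounded and $L\ge1$, condition (ii) gives $\mu:=\sum_jJ(j)\le K\beta$.

In (\ref{jen}), integrate each block over its cell, which gives $|A|!\,z_{|A|}$. Then sum over the indices $j_A$, dropping the requirement that they be distinct. The result is the expression in Lemma \ref{count}, which we apply at the activity $\lambda e^{-1/L}$. Using $ke^{-k/L}\le L$ and (\ref{box}), we find
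$$\frac\lambda{\lambda_c}\le\exp\Big(K\beta L^{-\alpha}+\frac1L+\mu L\sum_{k\ge1}z_k\lambda^k\Big)\le\exp\big(K\beta L^{-\alpha}\big).$$
This is (\ref{key}), because $L^{-\alpha}=p^\gamma$.

\medskip\noindent
{\it 4. The radius cannot be much larger than $\lambda_c$.} Upper bounds on the radius by complex analysis go back to \cite{Pe63}. Suppose that $\lambda_ce^t<R(\beta)$ for some $t\in(0,1]$. Put $\theta=\min(1/2,\,c_0/(4B))$ and $\varepsilon=\theta t/4$.

Apply (\ref{cara}) at the two radii $\lambda_ce^{-\varepsilon}$ and $\lambda_ce^t\le e$, using (\ref{dil}) for the first. Take the geometric mean of the two inequalities with weights $1-\theta$ and $\theta$. Since $\theta t-(1-\theta)\varepsilon\ge3\varepsilon$,
$$|C_n(\beta,\Lambda)|\,(\lambda_ce^{3\varepsilon})^n\le2(\kappa\varepsilon)^{\theta-1}e^{\theta(\beta B+1)}\le4\varepsilon^{-1}e^{-c_0\beta/4}.$$
Summing the Mayer series at $\lambda=\lambda_ce^{2\varepsilon}<R(\beta)$, we get $\beta P(\beta,\lambda)\le4\varepsilon^{-2}e^{-c_0\beta/4}$.

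If $\varepsilon\ge2e^{-c_0\beta/16}$, this is at most $e^{-c_0\beta/8}$, and (\ref{key}) gives $2\varepsilon\le K\beta e^{-\gamma c_0\beta/8}$. In either case $t=4\varepsilon/\theta$ is exponentially small in $\beta$. Together with (\ref{lower}), this shows that for some $c_1>0$ and all large $\beta$,
\begin{equation}\label{close}
\big|\log\big(R(\beta)/\lambda_c\big)\big|\le e^{-c_1\beta}.
\end{equation}

\medskip\noindent
{\it 5. Conclusion.} The first inequality in (\ref{two}) follows from (\ref{key}) and (\ref{close}). If $\lambda<\lambda_c$, then (\ref{dil}) gives $\log(\lambda_c/\lambda)\le1/(\kappa p)$, and this is trivially true if $\lambda\ge\lambda_c$. Adding (\ref{close}) and using $p\le1$, we obtain the second inequality for any $c<\min(c_0,c_1)$ and large $\beta$. $\Box$

\appendix
\section*{Appendix: proof of Propositions \ref{opt} and \ref{refl}}

\noindent{\bf Proof of Proposition \ref{opt}}. Let
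$$V(x)=\begin{cases}-1&\text{if }2<|x|<3,\\ 0&\text{if }|x|>6,\\ +\infty&\text{otherwise.}\end{cases}$$
In a configuration of finite energy, call two particles bonded if their distance lies in $(2,3)$. Two particles bonded to a third are at distance less than $6$, so they are bonded to each other. The particles therefore split into non-interacting groups, in each of which all pairs are bonded. Let $m$ be the largest possible size of a group, so that $2\le m<\infty$. Then $B=(m-1)/2$, and a group of size $m$ has energy $-Bm$.

Let $\Lambda$ be a cube of side $7$. Because of the hard core, $\Xi_\Lambda$ is a polynomial whose degree $N$ does not depend on $\beta$. The groups of size $m$ in the interior of $\Lambda$ form a non-empty open set. So the coefficient of $\lambda^m$ is at least $v_de^{\beta Bm}$, with $v_d>0$ depending only on $d$. On the other hand $\Xi_\Lambda(\lambda)=\prod_{j=1}^N(1-\lambda/\lambda_j)$ with $|\lambda_j|\ge R(\beta)$, so the same coefficient is at most $2^NR(\beta)^{-m}$. Hence
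$$R(\beta)\le(2^N/v_d)^{1/m}e^{-\beta B}.$$
Since $C_+(\beta)$ does not depend on $\beta$, we get $R(\beta)e^{\beta B}C_+(\beta)\le K_d$ for all $\beta>0$.

Choose $\beta=s/B$. Replacing $V(x)$ by $V(x/\ell)$ preserves $B$, multiplies $C_+$ by $\ell^d$ and divides $R$ by $\ell^d$. A suitable $\ell$ gives $C_+(\beta)=c$. $\Box$

\medskip\noindent{\bf Proof of Proposition \ref{refl}}. Take a configuration $x$ of $n$ particles. Enclose it in a box whose faces are parallel to the coordinate hyperplanes, each face lying at distance exactly $r/2$ from the nearest particle. Repeated reflections in the faces produce a block of $M^d$ boxes, each containing a congruent copy of $x$.

Particles in different boxes are at distance at least $r$, so their interaction is non-positive. Across each of the $dM^{d-1}(M-1)$ interior faces, some particle and its mirror image are at distance exactly $r$. Stability gives
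$$-BnM^d\le M^dU(x)-dM^{d-1}(M-1)\,|V(x_0)| .$$
Divide by $M^d$ and let $M\to\infty$. $\Box$

\end{document}
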